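\documentclass[a4paper,10pt]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\renewcommand\le\leqslant
\renewcommand\ge\geqslant
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fso}{\mathfrak{so}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\ps}{[\![x]\!]}
\newcommand{\ls}{(\!(x)\!)}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
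\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\title{The order of generalized $r$-matrices of type $(n,s)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For a simple Lie algebra $\fg$, solutions of type $(n,s)$ of the generalized classical Yang--Baxter equation correspond to subalgebras of $\fg\ls\times\fg[x]/x^n\fg[x]$ complementary to the diagonal. Multiplying a solution by its second variable raises $n$ by one. We ask how large $n$ can be for a solution that does not arise in this way.

Without assuming skew-symmetry or boundedness, we prove that $n\le\dim\fg/(h^\vee-1)$. We find the exact maximum for all but six simple Lie algebras. It equals $N+1$ for $\fsl_N$, $2\ell$ for $\fsp_{2\ell}$ with $\ell\ge2$, and $\lfloor N/2\rfloor$ for $\fso_N$ with $N\ge12$. It always exceeds $2$, which disproves a reduction to $n\le2$ stated in the literature.
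\end{abstract}

\section{Introduction}

Fix an algebraically closed field $F$ of characteristic $0$ and a finite-dimensional simple Lie algebra $\fg$ over $F$, with Casimir element $\Omega$ and dual Coxeter number $h^\vee$. For $n\ge0$ put
\[
L_n=\fg\ls\times\fg[x]/x^n\fg[x],\qquad \Delta=\{(f,[f])\mid f\in\fg\ps\}\subset L_n .
\]
By a \emph{complement} we mean a Lie subalgebra $W\subset L_n$ with $L_n=\Delta\dotplus W$. Abedin, Maximov and Stolin \cite{AMS} call
\begin{equation}\label{eq:series}
r(x,y)=\frac{s(x)y^n\Omega}{x-y}+g(x,y),\qquad s\in F\ps^\times,\quad g\in(\fg\ot\fg)[\![x,y]\!],
\end{equation}
a series of type $(n,s)$. Their main result \cite[Theorem A and Corollary B]{AMS} gives, for fixed $n$ and $s$, a bijection $r\mapsto W(r)$ between complements in $L_n$ and series \eqref{eq:series} that solve the generalized classical Yang--Baxter equation (GCYBE)
\[
[r^{12}(x_1,x_2),r^{13}(x_1,x_3)]+[r^{12}(x_1,x_2),r^{23}(x_2,x_3)]+[r^{32}(x_3,x_2),r^{13}(x_1,x_3)]=0 .
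\]

This bijection does not say for which $n$ there is anything new to find. Indeed, if $r$ is a solution of type $(n,s)$, then $yr$ is a solution of type $(n+1,s)$. The relevant invariant is the \emph{order}
\[
\ord W=\min\{m\ge0\mid \{0\}\times [x^m]\,\fg[x]/x^n\fg[x]\subseteq W\}.
\]
For $W=W(r)$ it is the order of the pole of $y^{-n}g(x,y)$ at $y=0$. We write $\nu(\fg)$ for the supremum of the orders of all complements in all $L_n$.

\begin{example}
Skew-symmetric solutions exist only for $n\le2$. This is the theorem of Montaner, Stolin and Zelmanov \cite{MSZ} in the form given in \cite{AMSZ}.
\end{example}

Without skew-symmetry, \cite[Proposition 5.1]{AMS} asserts that $\ord W\le2$ whenever $W$ is \emph{bounded}, that is, whenever its projection $W_+$ to $\fg\ls$ lies between $x^{-k}\fg[x^{-1}]$ and $x^k\fg[x^{-1}]$ for some $k$. The unbounded case is left open there. The later paper \cite{AMS2} treats a special class of complements and works with $n\le2$. The assertion about bounded complements turns out to be false.

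\begin{example}\label{ex:sl2}
Let $\fg=\fsl_2$, with $\Omega$ rescaled to $e\ot f+f\ot e+\frac12h\ot h$. The series
\[
r(x,y)=\frac{y^3\Omega}{x-y}+y^2\Omega+y\Big(\frac12\,h\ot e-e\ot h\Big)-e\ot e
\]
solves the GCYBE. It has order $3$, although $W(r)_+=\fg[x^{-1}]$; see Remark \ref{rem:sl2}.
\end{example}

Our first result is a bound that holds for every complement.

\begin{maintheorem}\label{thm:A}
For every $n\ge0$ and every complement $W\subset L_n$ we have
\[
\ord W\le\frac{\dim\fg}{h^\vee-1}.
\]
\end{maintheorem}

This bound is attained in type $A$, and its integer part is within one of the truth for every classical Lie algebra except possibly $\fso_9$. The second result gives the exact answer outside a list of six algebras.

\begin{maintheorem}\label{thm:B}
The number $\nu(\fg)$ has the following values, each attained by a bounded complement.
\[
\renewcommand{\arraystretch}{1.3}
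\begin{array}{|c||c|c|c|c|c|c|c|}\hline
\fg&\fsl_N,\ N\ge2&\fsp_{2\ell},\ \ell\ge2&\fso_N,\ N\ge12&\fso_8&\fso_{10}&G_2&F_4\\\hline
\nu(\fg)&N+1&2\ell&\lfloor N/2\rfloor&5&6&4&5\\\hline
\end{array}
\]
For the remaining simple Lie algebras,
\[
\nu(\fso_7),\,\nu(\fso_9)\in\{4,5\},\qquad \nu(\fso_{11}),\,\nu(E_6)\in\{5,6\},\qquad \nu(E_7),\,\nu(E_8)\in\{5,6,7\}.
\]
\end{maintheorem}

We have not been able to determine these last six values. In terms of series, the two theorems sharpen the correspondence of \cite{AMS} as follows.

\begin{maincorollary}\label{cor:C}
Let $\nu=\nu(\fg)$ and $s\in F\ps^\times$. For every $n\ge\nu$, the solutions of the GCYBE of type $(n,s)$ are exactly the series $y^{n-\nu}r$ with $r$ a solution of type $(\nu,s)$. Hence they are in bijection with the complements in the single Lie algebra $L_\nu$. No integer smaller than $\nu$ has this property, and $\nu\ge3$ for every $\fg$.
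\end{maincorollary}

The proof of Theorem \ref{thm:A} compares the order of $W$ with the codimension of a certain subalgebra of $\fg\ps$ by passing to leading terms. This device is familiar from the theory of congruence subgroups in positive characteristic; see e.g.\ \cite{ANS}. Our examples use the maximal orders of Stolin \cite{St}. The example for $\fsl_N$ is an infinitesimal form of the classical fact that $PGL_N$ has an open orbit on $(\mathbb P^{N-1})^{N+1}$. Popov \cite{Po} computed this generic transitivity degree for all simple groups. Outside type $A$ it is at most $4$, so the analogy does not predict the rest of Theorem \ref{thm:B}.

Section \ref{sec:order} reformulates the problem inside $\fg\ps$, and Section \ref{sec:bound} proves Theorem \ref{thm:A}. Section \ref{sec:examples} contains the constructions. Section \ref{sec:sharp} improves the upper bound where Theorem \ref{thm:B} requires it.

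\section{Complements and their order}\label{sec:order}

We write $O=F\ps$, $\kappa$ for the Killing form, and $G$ for the adjoint group of $\fg$. A \emph{gauge transformation} is an $O$-linear automorphism of $\fg\ps$. Gauge transformations and changes of the coordinate $x$ act on $L_n$, preserve $\Delta$, and preserve the order of a complement.

\begin{lemma}\label{lem:series}
Let $r$ be a solution of the GCYBE of the form \eqref{eq:series} and let $0\le m\le n$. Then $\ord W(r)\le m$ if and only if $y^{n-m}$ divides $g$. In that case $y^{m-n}r$ is the solution corresponding to the image of $W(r)$ in $L_m$.
\end{lemma}
\begin{proof}
Let $\{b_i\}$ be an orthonormal basis of $\fg$ and write $g=\sum g_{k,i}\ot b_iy^k$, with $g_{k,i}\in\fg\ps\cong\Delta$. By definition \cite{AMS}, $W(r)$ is spanned by the elements $sw_{k,i}+g_{k,i}$, where
\[
w_{k,i}=(0,-b_i[x]^{n-1-k})\ \text{ for }k<n,\qquad w_{k,i}=(b_ix^{n-1-k},0)\ \text{ for }k\ge n .
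\]
Since $W(r)\cap\Delta=0$, we have $sw_{k,i}\in W(r)$ if and only if $g_{k,i}=0$. The elements $sw_{k,i}$ with $k<n-m$ span the kernel of $L_n\to L_m$. The others map to the corresponding elements of $L_m$, with $k$ shifted by $n-m$.
\end{proof}

\begin{definition}
To a complement $W\subset L_n$ we attach three subalgebras of $\fg\ps$:
\[
H=W_+\cap\fg\ps,\qquad P=\{f\mid (w,[f])\in W\text{ for some }w\},\qquad I=\{f\mid(0,[f])\in W\}.
\]
\end{definition}

Thus $I$ is an ideal of $P$, and $\ord W$ is the least $m$ with $x^m\fg\ps\subseteq I$. Also $W_++\fg\ps=\fg\ls$. Codimensions of $I$ and $P$ are taken in $\fg\ps$.

\begin{lemma}\label{lem:HPI}
We have $H+P=\fg\ps$, $\dim H=\codim I$ and $\dim(H\cap I)\le\dim P/I$.
\end{lemma}
\begin{proof}
For $f\in\fg\ps$ there is a unique $h\in\fg\ps$ with $(0,[f])-(h,[h])\in W$. Then $h\in H$ and $f-h\in P$. The linear map $f\mapsto h$ has kernel $I$. It maps onto $H$, because for $h\in H$ there is $p$ with $(-h,[p])\in W$, and then $h+p\mapsto h$. Finally, $\dim(H\cap I)\le\dim(H\cap P)=\dim H-\codim P=\dim P/I$.
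\end{proof}

All our examples come from the following converse.

\begin{lemma}\label{lem:product}
Let $W_+\subset\fg\ls$ be a subalgebra with $W_++\fg\ps=\fg\ls$, and let $H=W_+\cap\fg\ps$. Let $I\subseteq\fg\ps$ be a subalgebra that contains $x^n\fg\ps$ and satisfies $H\cap I=0$ and $\codim I\le\dim H$. Then $W=W_+\times I/x^n\fg\ps$ is a complement in $L_n$.
\end{lemma}
\begin{proof}
The hypotheses give $\fg\ps=H\dotplus I$, and $W\cap\Delta\cong H\cap I=0$. Modulo $\Delta+W$, every element of $L_n$ has the form $(0,[h+p])$ with $h\in H$ and $p\in I$. This equals $(h,[h])+(-h,[p])\in\Delta+W$.
\end{proof}

For a finite-dimensional space $M$ and a subspace $A\subseteq M\ls$, the spaces of \emph{leading terms} are
\[
A_i=\{a\in M\mid ax^i\in A+x^{i+1}M\ps\},\qquad i\in\mathbb Z .
\]
If $A\subseteq M\ps$ is finite-dimensional, then $\dim A=\sum_i\dim A_i$. If $x^mM\ps\subseteq A\subseteq M\ps$, then $\codim A=\sum_{0\le i<m}\codim A_i$. For subspaces of $\fg\ls$, the inclusion $[A,B]\subseteq C$ implies $[A_i,B_j]\subseteq C_{i+j}$.

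\begin{lemma}\label{lem:levi}
Let $A$ be $H$ or $I$, and let $\fc\subseteq A_0$ be a semisimple subalgebra. Then $\fc\subseteq A$ after a gauge transformation in $\exp\ad(x\fg\ps)$. Such a transformation does not change any leading terms.
\end{lemma}
\begin{proof}
Apply Levi's theorem to $H$, respectively to $I/x^m\fg\ps$ with $m\ge\max(1,\ord W)$. It lifts $\fc\subseteq A_0$ to a homomorphism from $\fc$ into that algebra. By Whitehead's first lemma, applied to one power of $x$ at a time, the lift is conjugate to its constant term.
\end{proof}

\section{The upper bound}\label{sec:bound}

We bound the number $\dim H=\codim I$ from both sides.

\begin{proposition}\label{prop:H}
We have $H_i=0$ for $i\ge2$ and $\kappa(H_0,H_1)=0$. In particular $\dim H\le\dim\fg$.
\end{proposition}
\begin{proof}
Put $A=W_+$. Then $A_i=\fg$ for $i<0$ and $A_i=H_i$ for $i\ge0$. As $H$ is finite-dimensional, $A_i=0$ for large $i$. Take $a\in A_i$ and $b\in A_j$ with $i+j>0$. Then
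\[
(\ad a\,\ad b)^t\,\fg=(\ad a\,\ad b)^tA_{-1}\subseteq A_{t(i+j)-1}=0
\]
for large $t$. So $\ad a\,\ad b$ is nilpotent and $\kappa(a,b)=0$. Now take $i\ge2$, $j=-1$ for the first claim and $(i,j)=(0,1)$ for the second.
\end{proof}

Let $m=\ord W\ge1$. Minimality of $m$ means that $I_{m-1}\ne\fg$. Fix a non-zero $\xi\in\fg$ with $\kappa(\xi,I_{m-1})=0$, and let $\fz$ be its centralizer. For a subspace $A\subseteq\fg$ put $d(A)=\dim\fz/(A\cap\fz)$.

\begin{proposition}\label{prop:I}
With this notation,
\[
\codim I\ge\frac m2\dim[\fg,\xi]+\sum_{i=0}^{m-1}d(I_i),\qquad
\codim P+\codim I\ge m\dim[\fg,\xi]+d(P_0)+d(I_0).
\]
\end{proposition}
\begin{proof}
The alternating form $\omega(a,b)=\kappa(\xi,[a,b])$ has radical $\fz$, so it is symplectic on $\fg/\fz$. If $\omega(A,B)=0$, then the codimensions of the images of $A$ and $B$ in $\fg/\fz$ add up to at least $\dim\fg/\fz$. Hence
\[
\codim A+\codim B\ge\dim[\fg,\xi]+d(A)+d(B).
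\]
Since $[P_i,I_{m-1-i}]\subseteq I_{m-1}$, this applies to the pairs $(I_i,I_{m-1-i})$ and $(P_i,I_{m-1-i})$. Sum over $0\le i<m$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The minimal nilpotent orbit has dimension $2h^\vee-2$ \cite{Wa}. No non-zero adjoint orbit is smaller: the orbit of a non-nilpotent element has dimension at least $2\dim\fg/\fp$ for some proper parabolic subalgebra $\fp$, and this is the dimension of a non-zero nilpotent orbit \cite{CM}. Therefore
\[
m(h^\vee-1)\le\codim I=\dim H\le\dim\fg .\qedhere
\]
\end{proof}

For later use we introduce the \emph{excess} $\eps$ of $W$ and its largest possible value:
\[
\eps=\dim H-m(h^\vee-1),\qquad \eps_0=\dim\fg-m(h^\vee-1).
\]
Then $0\le\eps\le\eps_0$ and $\dim H\ge\dim\fg-\eps_0$. Proposition \ref{prop:I} gives
\begin{equation}\label{eq:excess}
\dim[\fg,\xi]\le2h^\vee-2+\frac{2\eps}m,\qquad \sum_i d(I_i)\le\eps,\qquad \dim P/I\le2\eps-d(I_0)-d(P_0).
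\end{equation}

\section{Complements of large order}\label{sec:examples}

In each case we give a bounded $W_+$ and a subalgebra $I$ as in Lemma \ref{lem:product}.

\subsection{Special linear algebras}

\begin{proposition}\label{prop:sl}
For $\fg=\fsl_N$ there is a bounded complement of order $N+1$.
\end{proposition}
\begin{proof}
Take $W_+=\fg[x^{-1}]$, so that $H=\fg$. Let $e_0,\dots,e_{N-1}$ be a basis of $V=F^N$ and put $v=\sum_jx^je_j$. Define
\[
I=\{X\in\fg\ps\mid Xv\in Ov+x^{N+1}V\ps\}.
\]
This is a subalgebra of codimension at most $(N-1)(N+1)=\dim H$. It contains $x^{N+1}\fg\ps$ but not $x^N\fg\ps$.

Let $X\in\fg$ satisfy $Xv\equiv\gamma v \pmod{x^{N+1}}$ with $\gamma=\sum\gamma_ix^i$. The coefficient of $x^N$ gives $\sum_{i=1}^N\gamma_ie_{N-i}=0$. So $\gamma_1=\dots=\gamma_N=0$ and $X$ is the scalar $\gamma_0$. Being traceless, $X=0$.
\end{proof}

\begin{remark}\label{rem:sl2}
For $N=2$ and $v=(1,-x)^{\mathrm t}$, the subalgebra $I$ is given by $\operatorname{tr}\big(X(e+xh-x^2f)\big)\equiv0\pmod{x^3}$. Consider the series of Example \ref{ex:sl2}, and use the dual bases $e,f,h$ and $f,e,h/2$. Up to scalars, its coefficients at $y^0$ and $y^1$ are
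\[
(e,\,e+x^2f),\quad(0,x^2e),\quad(0,x^2h),\quad(h,\,h-2xf),\quad(0,xe),\quad(2e,\,2e+xh).
\]
The other coefficients span $\fg[x^{-1}]\times\{0\}$. All of them lie in $\fg[x^{-1}]\times I/x^3\fg\ps$, so the series corresponds to this complement.

The proof of \cite[Proposition 5.1]{AMS} deduces $\ord W\le2$ from an inclusion $W_+\subseteq x\fg[x^{-1}]$. That inclusion limits the codimension of $I$, but it does not force $x^2\fg\ps\subseteq I$.
\end{remark}

\subsection{Symplectic and orthogonal algebras}\label{sub:BCD}

Let $\fg$ be $\fsp(V)$ or $\fso(V)$, of rank $\ell$, with form $(\,,)$ on $V$ and $N=\dim V$. Write $V=Y\oplus Z\oplus Y^*$, where $Y$ and $Y^*$ are dual maximal isotropic subspaces and $Z$ is the orthogonal complement of their sum. Let $z\in\fg$ act by $1,0,-1$ on $Y,Z,Y^*$, and let $\fg^{-2},\dots,\fg^2$ be the eigenspaces of $\ad z$. We take
\begin{equation}\label{eq:HY}
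W_+=\bigoplus_k x^{\lfloor k/2\rfloor}\fg^k[x^{-1}],\qquad\text{so that}\quad H=H^Y:=\fg^0\oplus\fg^1\oplus\fg^2\oplus x\fg^2 .
\end{equation}
Here $\dim H^Y=\dim\fg$ in the symplectic case and $\dim H^Y=\ell(N-1)$ in the orthogonal case.

An element of $H^Y$ is written $X=A+C+B_0+xB_1$. The operators $A\in\fg^0$, $C\in\fg^1$ and $B_0,B_1\in\fg^2$ are determined by their restrictions to $Y^*$, which take values in $Y^*$, $Z$ and $Y$ respectively. We also regard $B_0$ and $B_1$ as bilinear forms on $Y^*$. They are symmetric for $\fsp(V)$ and skew for $\fso(V)$. Since both have the same symmetry,
\begin{equation}\label{eq:T}
B_0=-B_1T\ \text{ with }T\in\operatorname{End}Y^*\quad\Longrightarrow\quad B_1(Ta,b)=B_1(a,Tb)\ \text{ for all }a,b\in Y^* .
\end{equation}
In the skew case, \eqref{eq:T} shows that $B_1$ vanishes on every $T$-cyclic subspace, because $B_1(T^ia,T^ja)=B_1(a,T^{i+j}a)$ is symmetric in $i$ and $j$.

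\begin{proposition}\label{prop:BCD}
There is a bounded complement of order $2\ell$ for $\fsp_{2\ell}$, and one of order $\ell$ for $\fso_{2\ell}$ and $\fso_{2\ell+1}$.
\end{proposition}
\begin{proof}
Let $e_0,\dots,e_{\ell-1}$ be a basis of $Y^*$ and $v=\sum_jx^je_j$. Define
\begin{align*}
I&=\{X\in\fg\ps\mid Xv\equiv0 \bmod x^\ell\}&&\text{for }\fso(V),\\
I&=\{X\in\fg\ps\mid Xv\equiv0\bmod x^\ell,\ (Xv,v)\equiv0\bmod x^{2\ell}\}&&\text{for }\fsp(V).
\end{align*}
Both are subalgebras; in the second case use $([X,X']v,v)=2(Xv,X'v)$. The least $m$ with $x^m\fg\ps\subseteq I$ is $\ell$, respectively $2\ell$. In the orthogonal case $(Xv,v)=0$ for all $X$, so $\codim I\le\ell(N-1)$. In the symplectic case $\codim I\le2\ell^2+\ell$. Thus $\codim I\le\dim H$.

Let $X\in H\cap I$. The $Y^*$- and $Z$-components of $Xv$ give $A=C=0$. Put $Te_j=e_{j-1}$ and $Te_0=0$. Then
\[
Xv=\sum_{j<\ell}x^j(B_0+B_1T)e_j+x^\ell B_1e_{\ell-1},
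\]
so $B_0=-B_1T$. The vector $e_{\ell-1}$ is cyclic for $T$. In the orthogonal case this already gives $B_1=0$. In the symplectic case the second congruence gives $B_1e_{\ell-1}=0$, and then $B_1=0$ by \eqref{eq:T}. Hence $X=0$.
\end{proof}

In two small ranks one can do better.

\begin{proposition}\label{prop:D45}
For $\fso_{2\ell}$ with $\ell\in\{4,5\}$ there is a bounded complement of order $\ell+1$.
\end{proposition}
\begin{proof}
Keep $W_+$ and $H=H^Y$, and put $b=\ell-2$. Choose a basis $e_0,e_1,f_0,\dots,f_{b-1}$ of $Y^*$, and let $e_0^*,e_1^*\in Y$ belong to the dual basis. The vectors
\[
v=e_0+xe_1+x^2e_1^*-x^3e_0^*,\qquad w=\sum_{j<b}x^jf_j
\]
span an isotropic direct summand of $V\ps$. Let $I$ consist of those $X\in\fg\ps$ for which there are $\alpha,\beta,\gamma\in O$ with
\begin{equation}\label{eq:D45}
Xv\equiv\alpha v+x^{3-b}\beta w\bmod x^3,\qquad Xw\equiv\gamma v-\alpha w\bmod x^b,\qquad (Xv,w)\equiv0\bmod x^{3+b}.
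\end{equation}

To see that $I$ is a subalgebra, extend $v,w$ to hyperbolic pairs $(v,v^*)$ and $(w,w^*)$, with orthogonal complement $V'\subset V\ps$. The stabilizer in $\fg\ps$ of the lattice
\[
x^{-3}Ov+x^{-b}Ow+V'+x^bOw^*+x^3Ov^*
\]
has codimension $(N-4)(3+b)+6$. It acts on $(Ov+Ow)\ot O/x^b$, and $I$ is the kernel of the trace of this action. So $I$ is a subalgebra of codimension at most $(N-4)(3+b)+6+b$. This is $28$ for $\ell=4$ and $45$ for $\ell=5$, which is $\dim H$. The least $m$ with $x^m\fg\ps\subseteq I$ is $3+b=\ell+1$.

Let $X=A+B_0+xB_1\in H\cap I$. The $Y^*$-component of $Xv$ has degree at most one. Comparing its coefficient of $x^2$ in \eqref{eq:D45}, we find $\beta\equiv0\bmod x^b$ and $\alpha\equiv c\bmod x^3$ for a constant $c$. So $Ae_0=ce_0$ and $Ae_1=ce_1$. Pairing $Xv\equiv cv$ with $e_1$ gives
\[
B_0(e_0,e_1)+xB_1(e_0,e_1)-cx^2\equiv cx^2\pmod{x^3},
\]
so $c=0$. Thus $Xv\equiv0\bmod x^3$, which means $Xv=-x^3Ae_0^*$.

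The second congruence in \eqref{eq:D45} now gives $Aw\equiv\gamma(e_0+xe_1)\bmod x^b$. Hence $(Xv,w)=x^3(e_0^*,Aw)\equiv x^3\gamma \bmod x^{3+b}$. The third congruence gives $\gamma\equiv0\bmod x^b$, and so $A=0$.

We are left with $(B_0+xB_1)(e_0+xe_1)=0$ and $(B_0+xB_1)w\equiv0\bmod x^b$. These say that $B_1e_1=0$ and $B_0=-B_1T$, where $T$ lowers the index in both strings $(e_j)$ and $(f_j)$. By \eqref{eq:T}, $B_1e_0=0$, and $B_1$ vanishes on the span of the $f_j$. So $X=0$.
\end{proof}

\subsection{Exceptional algebras}

\begin{proposition}\label{prop:exc}
There is a bounded complement of order $4$ for every $\fg$ other than $\fsl_2$ and $\fsl_3$. There is one of order $5$ for $F_4$, $E_6$, $E_7$ and $E_8$.
\end{proposition}
\begin{proof}
Put $k=1$ for the first claim and $k=2$ for the second. Let $\fa\cong\fsl_{k+1}$ be the subalgebra given by an $A_k$-subsystem of long roots, and let $\fc$ be its centralizer. As an $\fa$-module, $\fg$ is the sum of $\fa$, $\fc$ and copies of $F^{k+1}$ and its dual. In all our cases $\fc$ contains a copy of $\fsl_{k+1}$. For $k=2$ it is $\fsl_3$, $\fsl_3\times\fsl_3$, $\fsl_6$ or $E_7$'s Levi subalgebra $E_6$, respectively.

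Let $\mathfrak t\subset\fa$ be the diagonal subalgebra and $\mu_i$ the weights of $F^{k+1}$. Put $\theta=\mu_1-\mu_{k+1}$. Decompose $\fg=\bigoplus\fg^\gamma$ under $\mathfrak t$, so that $\fg^0=\fc\oplus\mathfrak t$ and $\fg^{-\theta}=Ff$ with $f=E_{k+1,1}$. Define a function $\partial$ on weights and an element $u\in SL_{k+1}(F[x])$ by
\begin{align*}
k=1:\quad&\partial(\mu_2)=2,\quad\partial(-\theta)=3,&u&=1+xE_{21};\\
k=2:\quad&\partial(\mu_2)=1,\quad\partial(\mu_3)=\partial(\mu_3-\mu_2)=2,\quad\partial(-\mu_1)=\partial(\mu_2-\mu_1)=\partial(-\theta)=3,&u&=1+xE_{31}+x^2E_{21},
\end{align*}
and $\partial=0$ on all other weights. The listed weights are the negative roots of a system of type $BC_1$, respectively $G_2$. By inspection:
\begin{enumerate}
\item[(i)] $\partial(\gamma+\gamma')\le\partial(\gamma)+\partial(\gamma')$ whenever $\gamma$, $\gamma'$ and $\gamma+\gamma'$ are weights;
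\item[(ii)] $\partial(\gamma)+\partial(-\gamma)\ge k$ if $\gamma$ is not orthogonal to $\theta$;
\item[(iii)] $\partial(\gamma)+\partial(\gamma')\ge3+k$ if $\gamma,\gamma'\ne0$ and $\gamma+\gamma'=-\theta$.
\end{enumerate}
By (i), $Q=\bigoplus x^{\partial(\gamma)}\fg^\gamma\ps$ is a subalgebra. Take $W_+=\Ad(u)\fg[x^{-1}]$, so that $H=\Ad(u)\fg$.

We claim that $H+Q=\fg\ps$ and $H\cap Q=\fc$. It suffices to show that, for each non-trivial irreducible $\fa$-summand $M$ of $\fg$, the map $M\to M\ps/(Q\cap M\ps)$ induced by $u$ is bijective. The dimensions agree, so we check injectivity.

For $k=1$, the map on $F^2$ is $a\mapsto a_2+xa_1\bmod x^2$. On $\fa$ it sends $a_1e+a_2h+a_3f$ to $a_3+2a_2x-a_1x^2\bmod x^3$.

For $k=2$, the map on $F^3$ is $a\mapsto(a_2\bmod x,\ a_3+xa_1\bmod x^2)$, and on the dual it is $a\mapsto a_1-xa_3-x^2a_2\bmod x^3$. Let $X\in\fa$ satisfy $uXu^{-1}\in Q$, and let $e_1,e_2,e_3$ be the standard basis of $F^3$. The vector $v=u^{-1}e_1=e_1-xe_3-x^2e_2$ satisfies $Xv\equiv(c_0+c_1x+c_2x^2)v\bmod x^3$ for some $c_i\in F$. Taking the trace gives $c_0=0$. Then $Xe_1=0$, $Xe_3=-c_1e_1$ and $Xe_2=c_1e_3-c_2e_1$. The $(3,2)$-entry of $uXu^{-1}$ is $c_1-c_2x$, and it vanishes modulo $x^2$. So $X=0$, and the claim follows.

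Let $\mathfrak k$ be the Lie algebra of pairs $(t,c)\in(O/x^k)^2$ with bracket $[(t,c),(t',c')]=(0,tc'-t'c)$. It acts faithfully by affine maps on the $k$-dimensional space $O/x^k$, so it embeds in $\fsl_{k+1}$. Fix an embedding $\mathfrak k\subset\fc$.

Let $\chi$ be the character by which $\fg^0$ acts on $f$. It is proportional to the $\kappa$-pairing with the coroot of $\theta$, so it kills $[\fg^\gamma,\fg^{-\gamma}]$ for $\gamma\perp\theta$. For $X\in Q$, with components $X^0\in\fg^0\ps$ and $X^{-\theta}=x^3cf$, put
\[
\psi(X)=(\chi(X^0),c)\bmod x^k\ \in\ \mathfrak k\subset\fc,
\]
and let $\pi(X)$ be the $\fc$-component of $X^0(0)$. By (ii) and (iii), $\psi$ is a homomorphism. So is $\pi$, because $Q$ reduces modulo $x$ to a parabolic subalgebra with Levi factor $\fg^0$. Hence
\[
I=\{X\in Q\mid\pi(X)=\psi(X)\}
\]
is a subalgebra. The map $\pi-\psi$ is the identity on $\fc$, so $Q=\fc\dotplus I$ and $\fg\ps=H\dotplus I$. Finally, $I$ contains $x^{3+k}\fg\ps$ but not $x^{2+k}f$.
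\end{proof}

\section{Complements of small excess}\label{sec:sharp}

It remains to exclude the largest order allowed by Theorem \ref{thm:A} in several cases. We keep the notation of Section \ref{sec:bound} and use the following known facts.
\begin{enumerate}
\item[(F1)] In $\fsp_{2\ell}$, $F_4$, $E_6$, $E_8$, every non-zero adjoint orbit other than the minimal nilpotent one has dimension at least $4\ell-2$, $22$, $32$, $92$ respectively \cite{CM}.
\item[(F2)] A proper subalgebra of $\fsl_k$, $\fso_k$ ($k\ge7$), $\fsp_6$, $F_4$, $E_7$, $E_8$ has codimension at least $k-1$, $k-2$, $5$, $15$, $27$, $57$ respectively. For $k\ge9$, a maximal subalgebra of $\fso_k$ of codimension at most $k-1$ is the stabilizer of a line. In particular, every subalgebra of codimension at most $k-1$ contains a standard $\fso_{k-2}$. These statements follow from the classification of maximal subalgebras \cite{Dy}.
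\item[(F3)] Abelian subalgebras of $F_4$ and $E_8$ have dimension at most $9$ and $36$ respectively \cite{Ma}.
\item[(F4)] Let $A\subset\fg\ls$ be a bounded subalgebra with $A+\fg\ps=\fg\ls$. Then a gauge transformation moves $A$ into $\fg[x^{-1}]$ or into $\bigoplus_kx^{\lfloor k/k_0\rfloor}\fg^k[x^{-1}]$. Here $\fg=\bigoplus_{|k|\le k_0}\fg^k$ is the grading by the coefficient of some simple root, and $k_0$ is that coefficient in the highest root. See \cite{St} and \cite[Section 2.2]{AMS2}.
\end{enumerate}
Apply (F4) to $A=x^{-1}\fg[x^{-1}]\oplus H_0\oplus xH_1$ and take leading terms. We find that either $H_1=0$, or, for such a grading,
\begin{equation}\label{eq:parabolic}
H_0\subseteq\fg^{\ge0}\quad\text{and}\quad H_1\subseteq\fg^{k_0}.
\end{equation}

When the excess is small, $I$ contains a large current algebra, and its structure is governed by a lattice.

\begin{lemma}\label{lem:lattice}
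Let $\fc\subset\fg$ be a simple subalgebra with centralizer $\fa$. Suppose that $\fg=\fc\oplus(R\ot U)\oplus\fa$, where $U$ is an $\fa$-module and $R$ is an irreducible $\fc$-module that is neither trivial nor adjoint. Assume $\xi\in\fa$, $\fc\subseteq I_0$ and $\eps<\dim\fc$. Then, after a gauge transformation,
\[
I=\fc\ps\oplus(R\ot\Sigma)\oplus I',\qquad P=\fc\ps\oplus(R\ot\Sigma)\oplus P' .
\]
Here $I'\subseteq P'\subseteq\fa\ps$, and $\Sigma\subseteq U\ps$ is a $P'$-stable $O$-submodule of finite codimension. Moreover, $I'$ has codimension at least $\frac m2\dim[\fa,\xi]$ in $\fa\ps$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:levi} we may assume $\fc\subseteq I$. Then $I$ and $P$ are sums of their three $\fc$-isotypic components. Each $I_i\cap\fc$ is $0$ or $\fc$. Since $\fc\subseteq\fz$ and $d(I_i)\le\eps<\dim\fc$, it is $\fc$. Hence $\fc\ps\subseteq I$.

The $R$-component of $I$ has the form $R\ot\Sigma$. It is stable under $\fc\ps$, so $\Sigma$ is an $O$-module. The $R$-component of $P$ equals its own bracket with $\fc\subseteq I$, so it lies in the ideal $I$. It follows that $P'\Sigma\subseteq\Sigma$. The last claim is the argument of Proposition \ref{prop:I} applied to $I'\subseteq\fa\ps$.
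\end{proof}

\subsection{Symplectic and exceptional algebras}

\begin{proposition}\label{prop:upperC}
There is no complement of order $m$ in the following cases:
\[
\begin{array}{c|cccc}
\fg&\fsp_{2\ell},\ \ell\ge2&F_4&E_6&E_8\\\hline
m&2\ell+1&6&7&8\\
h^\vee&\ell+1&9&12&30\\
\eps_0&0&4&1&16\\
\fc&\fsp_{2\ell-2}&\fsp_6&\fsl_6&E_7
\end{array}
\]
\end{proposition}
\begin{proof}
By \eqref{eq:excess} and (F1), $\xi$ is a highest root vector. Include it in a triple $e=\xi,h,f$ spanning $\fa\cong\fsl_2$. The centralizer $\fc$ of $\fa$ is given in the table. We have $\fg=\fc\oplus(R\ot F^2)\oplus\fa$, where $R$ is an irreducible symplectic $\fc$-module of dimension $q=2h^\vee-4$. The subalgebra $I_0\cap\fc$ has codimension at most $\eps_0$ in $\fc$. So $\fc\subseteq I_0$ by (F2), and Lemma \ref{lem:lattice} applies.

After a gauge transformation in $SL_2(O)$ we have $\Sigma=x^bO\oplus x^aO$ with $a\ge b$. The $\fa$-component of $[R\ot\Sigma,R\ot\Sigma]$ is spanned by the symmetric products of elements of $\Sigma$. It therefore contains $x^{2a}\fa\ps$, and $m\le2a$. On the other hand $\codim I\ge q(a+b)+m$, that is,
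\[
\eps\ge(h^\vee-2)(2a+2b-m).
\]
Since $\eps_0<h^\vee-2$ in all four cases, $b=0$ and $m=2a$. This excludes $\fsp_{2\ell}$ and $E_6$, where $m$ is odd.

Let $\fg$ be $F_4$ or $E_8$, so $a\ge3$. Let $\fg^k$ be the eigenspaces of $\ad h$ and $\fp=\fg^{\ge0}$. As $P'$ preserves $\Sigma=O\oplus x^aO$, we have $P\subseteq\fp\ps+x^3\fg\ps$.

By Proposition \ref{prop:H}, $H_1$ is abelian, and $H_1=0$ if $H_0=\fg$. If $H_0\ne\fg$, then (F2) and (F3) give $\dim H\le\dim\fg-6$ for $F_4$ and $\dim H\le\dim\fg-21$ for $E_8$. Both contradict $\dim H\ge\dim\fg-\eps_0$. So $H$ is a gauge transform of $\fg$ by Lemma \ref{lem:levi}.

Let $K\subset G$ be the parabolic subgroup with Lie algebra $\fp$. The equality $H+P=\fg\ps$ now says that $G$ has an open orbit on the jet space $G(O/x^3)/K(O/x^3)$, whose dimension is $3(q+1)$. The class of $f$ lies in an open $K$-orbit on $\fg/\fp$. So the open $G$-orbit contains the class of $\exp(xf+x^2c)$ for some $c\in\fg^{-1}\oplus\fg^{-2}$.

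The stabilizer of this point contains the centralizer of $c$ in $\fc$. Now $\fc$ acts trivially on $\fg^{-2}$, and on $\fg^{-1}\cong R$ it preserves the non-zero quartic $c\mapsto(\ad c)^4e$. So this centralizer has codimension at most $q-1$ in $\fc$. The orbit thus has dimension at most $(2q+3)+(q-1)<3(q+1)$, a contradiction.
\end{proof}

\subsection{Orthogonal algebras}

We identify $\fso(V)$ with $\Lambda^2V$ by $(a\wedge b)c=(b,c)a-(a,c)b$. Here $h^\vee-1=N-3$.

\begin{proposition}\label{prop:upperBD}
Let $N\ge12$ and $\ell=\lfloor N/2\rfloor$. Then $\nu(\fso_N)\le\ell$. Moreover, $\nu(\fso_9)\le5$.
\end{proposition}
\begin{proof}
Let $N\ge12$. By Theorem \ref{thm:A} we only have to exclude $m=\ell+1$. For this order $\eps_0=3$ if $N$ is even and $\eps_0=\ell+2$ if $N$ is odd. In particular $\eps_0<N-4$. The gauge transformations below are induced by isometries of $V\ps$, so subspaces of $V\ps$ found in one step can be carried over to the next.

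\medskip\noindent
\emph{Step 1. One of the following holds.}
\begin{enumerate}
\item[(a)] \emph{There is an $N$-dimensional $F$-subspace $V^\sharp\subset V\ps$ such that the wedge product maps $\Lambda^2_FV^\sharp$ into $H$, with kernel of dimension at most one.}
\item[(b)] \emph{We have $\eps\le3$, and after a gauge transformation and a coordinate change $H$ lies in the algebra $H^Y$ of \eqref{eq:HY}.}
\end{enumerate}

If $H_1=0$, then $H_0=\fg$ by (F2). By Lemma \ref{lem:levi} we may assume $H=\fg$, and (a) holds with $V^\sharp=V$.

Otherwise \eqref{eq:parabolic} holds, and $\fg^{\ge0}$ is the stabilizer of an isotropic subspace of some dimension $j$. If $N$ is even, then $j\ne\ell-1$. The number $\dim\fg^{\ge0}+\dim\fg^{k_0}$ equals $\dim\fg$ for $j=1$ and $\dim\fg-j(N-2j)$ for $j\ge2$. Since $\dim H\ge\dim\fg-\eps_0$, only $j=1$ and $j=\ell$ are possible.

Let $j=1$. Then $\fg^0=\fso(V_1)\oplus F$ with $\dim V_1=N-2$, and $\fg^1\cong V_1$. The space $H_0\oplus H_1$ has codimension less than $N-4$ in $\fg^{\ge0}\oplus\fg^1$. Hence $\fso(V_1)\subseteq H_0$ by (F2), and by irreducibility $\fg^1\subseteq H_0$ and $H_1=\fg^1$. By Lemma \ref{lem:levi} we may assume $\fso(V_1)\subseteq H$. The $V_1$-isotypic component of $H$ is then $V_1\wedge\Psi$, where $\Psi\subset V_1^\perp\ps$ has dimension $2$ over $F$. Taking brackets gives $\Psi\wedge\Psi\subseteq H$. So (a) holds with $V^\sharp=V_1\oplus\Psi$.

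Let $j=\ell$, and use the grading by $z$ from Section \ref{sub:BCD}. Now $\dim H^Y-m(N-3)\le3$. So $\eps\le3$, and $H_0\oplus H_1$ has codimension at most $3$ in $\fg^{\ge0}\oplus\fg^2$. As before we may assume $\fsl(Y)\subseteq H$. The $\fsl(Y)$-module $\fg$ is multiplicity free, so
\[
H=\fsl(Y)\oplus\Theta z\oplus\phi\,\fg^1\oplus\langle\phi_0,\phi_1\rangle\,\fg^2 .
\]
Here $\Theta\subset O$ is a subspace, $\phi,\phi_0\in O^\times$ and $\phi_1\in xO^\times$. Multiplication by $\Theta$ preserves the plane $\langle\phi_0,\phi_1\rangle$, so $\Theta\subseteq F$. We may assume $\phi_0=\phi^2$: for odd $N$ because $[\fg^1,\fg^1]=\fg^2$, and for even $N$ because $\fg^1=0$ and units of $O$ are squares. Multiply each $\fg^k$ by $\phi^{-k}$ and take $\phi_1/\phi_0$ as the new coordinate. This gives (b).

\medskip\noindent
\emph{Step 2. A $P$-stable lattice.}
We first show that $\xi$ has rank $2$. Otherwise $\xi\wedge\xi\ne0$. Since $\Lambda^4V$ is irreducible, there is a $4$-dimensional isotropic subspace $S$ such that, in a grading defined by $S$, the top component of $\xi$ is non-degenerate in $\Lambda^2S$. The closure of $F^\times G\xi$ then contains the nilpotent orbit of type $(2^4,1^{N-8})$, which has dimension $4N-20$. As adjoint orbits have even dimension, $\dim[\fg,\xi]\ge4N-20$. This contradicts \eqref{eq:excess}.

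So $\xi\in\fso(U_4)$ for a non-degenerate $4$-dimensional subspace $U_4$, and $\fc_0=\fso(U_4^\perp)$ lies in $\fz$. The subalgebra $I_0\cap\fc_0$ has codimension at most $\eps$ in $\fc_0$. We distinguish two cases.
\begin{itemize}
\item If $\fc_0\subseteq I_0$, put $U=U_4$ and $u=4$.
\item Otherwise $\eps\ge N-6$ by (F2). Then $N\in\{13,15\}$, $\eps\le N-5$, and we are in case (a). By (F2), $\fso(U^\perp)\subseteq I_0$ for a non-degenerate subspace $U\supset U_4$ of dimension $u=6$.
\end{itemize}
Apply Lemma \ref{lem:lattice} with $\fc=\fso(U^\perp)$, $R=U^\perp$ and $\fa=\fso(U)$. Put $\Gamma=U^\perp\ps\oplus\Sigma$. Then
\[
P\Gamma\subseteq\Gamma,\qquad\Gamma\wedge\Gamma\subseteq I .
\]
For the second inclusion, note that $\Sigma\wedge\Sigma$ arises from the brackets $[c\wedge\sigma,c\wedge\sigma']$ with $c\in U^\perp$ non-isotropic.

Let $a_1\ge a_2\ge\cdots$ be the exponents of the elementary divisors of $\Gamma$ in $V\ps$, and let $\delta=\sum a_i$. Since $\Gamma\wedge\Gamma\supseteq x^{a_1+a_2}\fg\ps$, we have $a_1+a_2\ge m$. Also $\dim[\fa,\xi]\ge2(u-3)$, so $\codim I\ge(N-u)\delta+m(u-3)$. This means $(N-u)(\delta-m)\le\eps$. We conclude that
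\begin{equation}\label{eq:delta}
\delta=a_1+a_2=m\ \text{ if }u=4,\qquad\delta\le m+1\ \text{ if }u=6 .
\end{equation}

\medskip\noindent
\emph{Step 3. Case (a) is impossible.}
The space $V^\sharp\cap\Gamma$ has dimension at least $N-\delta$, and its exterior square maps into $H\cap I$. By Lemma \ref{lem:HPI},
\begin{equation}\label{eq:count}
\binom{N-\delta}2-1\le\dim P/I .
\end{equation}

Let $u=6$. The left side of \eqref{eq:count} is at least $\binom{\ell-1}2-1\ge9$. The subalgebra $P_0\cap\fc_0$ normalizes the non-zero proper subalgebra $I_0\cap\fc_0$ of the simple algebra $\fc_0$, so it is proper too. Hence $d(I_0),d(P_0)\ge N-6$, and \eqref{eq:excess} gives $\dim P/I\le2$. This is a contradiction.

Let $u=4$. By \eqref{eq:delta}, $I'$ has codimension $m+\eps$ in $\fa\ps$, and $\dim\Sigma_0\ge2$. The latter implies $\fa\Sigma_0=U$. For $0\le i<a_1$ we have $P'_i\Sigma_0\subseteq\Sigma_i\ne U$, so $P_i'\ne\fa$. Thus $P'$ has codimension at least $a_1\ge m/2$, and $\dim P/I\le\eps_0+m/2$. Now \eqref{eq:count} reads
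\[
\binom{\ell-1}2-1\le3+\frac{\ell+1}2\quad(N\text{ even}),\qquad
\binom{\ell}2-1\le\ell+2+\frac{\ell+1}2\quad(N\text{ odd}).
\]
Both inequalities fail for $\ell\ge6$.

\medskip\noindent
\emph{Step 4. Case (b) is impossible.}
Here $u=4$. Put $a=a_1$ and $b=a_2$, so that $a+b=\ell+1$ and $a\ge4$. The lattice dual to $\Gamma$ is
\[
\Lambda=x^{-a}Ov+x^{-b}Ow+V\ps,
\]
where $v,w$ are part of an $O$-basis of $V\ps$. Its stabilizer $Q(\Lambda)\subseteq\fg\ps$ contains $P$, so
\begin{equation}\label{eq:transversal}
H^Y+Q(\Lambda)=\fg\ps .
\end{equation}
Let $\rho\colon V\ls/V\ps\to Y^*$ be the residue of the $Y^*$-component. Consider the condition
\begin{equation}\label{eq:generic}
\rho\text{ maps }\Lambda/V\ps\text{ onto }Y^*\text{ and is injective on the elements with a pole of order less than }a .
\end{equation}

We check that \eqref{eq:generic} holds for some translate of $\Lambda$. The conjugates of $\Lambda^2Y$ span the irreducible module $\Lambda^2V$, so one of them pairs non-trivially with $v(0)\wedge w(0)$. After applying an element of $SO(V)$, the $Y^*$-components of $v(0)$ and $w(0)$ are therefore independent. Using $GL(Y^*\ps)$, we can make the $Y^*$-component of $v$ equal to $\sum_{j\le a-2}x^je_j$ and, if $b>0$, that of $w$ equal to $\sum_{j<b}x^je_{a-1+j}$. Here $e_0,\dots,e_{\ell-1}$ is a basis of $Y^*$. For this translate $\rho$ is onto, with kernel spanned by $x^{-a}v$.

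Both \eqref{eq:transversal} and \eqref{eq:generic} for $g\Lambda$ are thus non-empty open conditions on $g$ in the connected group $SO(V)(O/x^a)$. We may assume that $\Lambda$ satisfies both.

The space
\[
\mathcal E=x^{-1}(Y\oplus Z)[x^{-1}]\oplus x^{-2}Y^*[x^{-1}]
\]
is stable under $H^Y$. It consists of the principal parts killed by $\rho$. By \eqref{eq:generic}, $\mathcal E\cap\Lambda=F\sigma$, where $\sigma$ has a pole of order exactly $a$. The $Y^*$-component of $\sigma$ is $\sum_{j=1}^{a-1}\rho(x^j\sigma)x^{-j-1}$. Its coefficients are linearly independent, since $\sigma,x\sigma,\dots,x^{a-1}\sigma$ are independent modulo $V\ps$.

Fix $j\in\{1,2\}$. By this independence there is $\eta\in x^{-1}Y\subset\mathcal E$ with $(\sigma,\eta)=x^{-j-2}$. Choose $\tau\in V\ps$ with $(\sigma,\tau)=x^{-a}$, and put $\lambda=x^{a-j-2}\tau$. Then $\lambda\in V\ps$ because $a\ge4$, and $\eta-\lambda$ is orthogonal to $\sigma$. So the element $X=x^a(\eta-\lambda)\wedge\tau$ of $\fg\ps$ satisfies $X\sigma=\eta-\lambda$.

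By \eqref{eq:transversal}, $X=X'+X''$ with $X'\in H^Y$ and $X''\in Q(\Lambda)$. Then
\[
\eta-X'\sigma=\lambda+X''\sigma\in\mathcal E\cap\Lambda=F\sigma .
\]
Pairing with $\sigma$ and using $(X'\sigma,\sigma)=0$, we get $x^{-j-2}\in F\cdot(\sigma,\sigma)$. This cannot hold for both $j=1$ and $j=2$. The claim for $N\ge12$ is proved.

\medskip
For $N=9$ we must exclude $m=6$, where $\eps_0=0$. In Step 1 only $H_1=0$ and $j=1$ are possible, so (a) holds. In Step 2, $d(I_0)=0$ gives $u=4$ and $\delta=6$. Then \eqref{eq:count} gives $\dim P/I\ge2$, whereas $P=I$ by \eqref{eq:excess}.
\end{proof}

\subsection{Proof of the main results}

\begin{proof}[Proof of Theorem \ref{thm:B}]
The lower bounds are Propositions \ref{prop:sl}, \ref{prop:BCD}, \ref{prop:D45} and \ref{prop:exc}. Theorem \ref{thm:A} gives the stated upper bounds for $\fsl_N$, $\fso_7$, $\fso_8$, $\fso_{10}$, $\fso_{11}$, $G_2$ and $E_7$. For $\fsp_{2\ell}$, $F_4$, $E_6$ and $E_8$ it gives $2\ell+1$, $6$, $7$ and $8$, and Proposition \ref{prop:upperC} excludes these values. Proposition \ref{prop:upperBD} covers $\fso_9$ and $\fso_N$ with $N\ge12$.
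\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
For $n\ge\nu$, every complement in $L_n$ contains the kernel of $L_n\to L_\nu$, and the preimage of a complement in $L_\nu$ is a complement in $L_n$. Lemma \ref{lem:series} turns this into the statement about series. A complement of order $\nu$ in $L_\nu$ gives a solution of type $(\nu,s)$ whose regular part $g$ is not divisible by $y$, so $\nu$ cannot be lowered. The inequality $\nu\ge3$ is contained in Theorem \ref{thm:B}.
\end{proof}

\end{document}
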